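\documentclass[oneside, abstract=true, DIV=12]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Loop}{\mathcal L}
\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\md}{mod}
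\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\map}{map}

\title{The growth of free loop space homology of~rationally~elliptic~spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We determine the rate of growth of the rational Betti numbers of the free loop space of an arbitrary rationally elliptic space.
  Their partial sums are bounded above and below by multiples of $n^c$, where $c$ is an integer that can be read off from the Whitehead products on the odd homotopy groups.
  This yields lower bounds for the number of closed geodesics of bumpy metrics.
  More generally, we prove that the cohomology of every nilpotent space with finite-dimensional rational homotopy has an integral order of growth, and we identify this integer with the number of moduli of a unipotent group action.
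  The cohomology rings in question need not be finitely generated.
  The lower bound is obtained from a strict algebraic model, and the upper bound from differential operators in positive characteristic.
\end{abstract}

\tableofcontents

\section{Introduction}

The homology of the free loop space $\Loop X = \map(S^1, X)$ is the main topological source of closed geodesics.
If $X$ is a simply connected closed manifold and the Betti numbers $b_n(\Loop X)$ are unbounded, then every Riemannian metric on $X$ has infinitely many of them, by a theorem of Gromoll--Meyer \cite{GM}.
For generic metrics, Gromov \cite{Gro} showed that the growth of these Betti numbers controls from below how many closed geodesics there are up to a given length.
This leads to the problem, going back to Gromov and Vigué-Poirrier \cite{Vig}, of finding the rate of growth of the rational Betti numbers of $\Loop X$.

A simply connected finite complex is called \emph{rationally elliptic} if $\pi_*(X) \otimes \QQ$ is finite dimensional, and \emph{rationally hyperbolic} otherwise.
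In the hyperbolic case the expected answer has long been exponential growth; this is the subject of the recent preprint \cite{Exp}.
In the elliptic case the minimal model gives a polynomial upper bound, and Vigué-Poirrier--Sullivan \cite{VS} proved that the Betti numbers are unbounded unless $H^*(X; \QQ)$ is generated by one element.
To our knowledge, it was not known in general what the actual rate is, or even that it is a power of $n$.
The purpose of this paper is to settle the elliptic case.

Given an integer $c \ge 1$, we say that a sequence $(b_n)$ of non-negative integers has \emph{order $c$} if there are constants $C, N > 0$ such that
\[ b_n \le C n^{c-1} \qquad \text{and} \qquad b_n + b_{n+1} + \dots + b_{n+N} \ge C^{-1} n^{c-1} \]
for all large $n$.
The partial sums $b_0 + \dots + b_n$ then lie between two positive multiples of $n^c$.
A sequence has \emph{order $0$} if it is eventually zero.

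\begin{introtheorem}[see Theorem~\ref{thm:loop}] \label{thm:intro_loop}
  Let $X$ be a rationally elliptic space that is not rationally contractible, and let $\lie g = \pi_{\mathrm{odd}}(X) \otimes \CC$, considered as an ordinary Lie algebra under the Whitehead product.
  Then the rational Betti numbers of $\Loop X$ have order
  \[ c(X) = \dim \bigl\{ (a, b) \in \lie g \times \lie g \mid [a, b] = 0 \bigr\} - \dim \lie g. \]
  The same is true for the $S^1$-equivariant rational Betti numbers of $\Loop X$.
\end{introtheorem}

In particular, neither the even homotopy groups nor any higher Whitehead products affect the answer.
One might have guessed that $c(X)$ is the rank of $\pi_{\mathrm{odd}}(X)$, which is the order of growth for the based loop space.
It can be much smaller.

\begin{introcorollary}[see Corollary~\ref{cor:values}]
  In the situation of Theorem~\ref{thm:intro_loop}, set $p = \dim \lie g$.
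  Then $c(X) = p$ if and only if $\lie g$ is abelian.
  If $p \ge 2$, then $2 \le c(X) \le p$, and every integer in this range occurs.
\end{introcorollary}

Theorem~\ref{thm:intro_loop} is a special case of a result about arbitrary finitely generated Sullivan algebras.
To state it, let $A$ be such an algebra, with even generators $x_1, \dots, x_q$ and odd generators $y_1, \dots, y_p$.
Modulo products of two odd generators, we can write
\[ d y_j \equiv f_j(x) \qquad \text{and} \qquad d x_i \equiv \sum_j a_{ij}(x) y_j \]
for polynomials $f_j$ and $a_{ij}$.
Let $Z_k(A) \subseteq \CC^q$ be the set of common zeros of the $f_j$ at which the matrix $(a_{ij})$ has rank $k$.
We call the largest of the numbers $\dim Z_k(A) - k$ the \emph{modality} of $A$.

\begin{introtheorem}[see Theorem~\ref{thm:main}] \label{thm:intro_main}
  The Betti numbers of a finitely generated Sullivan algebra have order equal to its modality.
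  In particular, the rational Betti numbers of every nilpotent space with finite-dimensional rational homotopy have an integral order.
\end{introtheorem}

\begin{remark*}
  The order cannot be computed as a Krull dimension, and this is the source of the difficulty.
  For instance, let $A = \Lambda(y_1, y_2, y_3, x)$ with the $y_j$ closed of degree $3$ and $dx = y_1 y_2 y_3$.
  Every cohomology class of positive degree is nilpotent, but the modality is $1$.
  Thus $H^*(A)$ is not finitely generated and the Hilbert--Serre theorem does not apply.
\end{remark*}

Let us outline the proof of Theorem~\ref{thm:intro_main}.
For the lower bound, we replace $A$ by a larger, but still finitely generated, model whose differential is at most quadratic.
In this model the columns of $(a_{ij})$ are the vector fields of an action of a unipotent algebraic group, and $Z_k(A)$ is a union of $k$-dimensional orbits.
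The invariant functions on the closure of a component of $Z_k(A)$ do not, in general, extend to cocycles of $A$.
They are, however, cocycles of a quotient of $A$ that can be built from finitely many copies of $A$, and this suffices.

For the upper bound, we reduce modulo a prime $\ell$ of size comparable to $n$ and divide by the $\ell$-th powers of the even generators.
The sum of $\ell^q$ copies of the resulting complex is a complex of modules of differential operators.
It degenerates to a complex over a truncated polynomial ring in $2q$ variables, whose homology can be estimated by commutative algebra.
Dividing the estimate by $\ell^q$ gives the sharp exponent.
We do not determine the optimal constants in either bound.

\subsubsection*{Closed geodesics and other applications}

Recall that a Riemannian metric is \emph{bumpy} if all of its closed geodesics, including the iterated ones, are non-degenerate.

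\begin{introcorollary}[see Corollary~\ref{cor:geodesics}]
  Let $M$ be a rationally elliptic closed manifold with $c = c(M) \ge 2$, equipped with a bumpy metric.
  Then the number $P(T)$ of geometrically distinct closed geodesics of length at most $T$ satisfies
  \[ \liminf_{T \to \infty} \frac{P(T)}{T^{c-1}} > 0 \qquad \text{and} \qquad \limsup_{T \to \infty} \frac{P(T)}{T^{c}} > 0. \]
\end{introcorollary}

Theorem~\ref{thm:intro_main} also applies to spaces of maps from finite complexes to elliptic spaces, to classifying spaces for fibrations with elliptic fiber, and to the cohomology of nilpotent Lie algebras with coefficients in symmetric powers; see Corollaries~\ref{cor:spaces} and \ref{cor:Lie}.

\subsubsection*{Related work}

The closest predecessors of Theorem~\ref{thm:intro_loop} are the unboundedness theorem of Vigué-Poirrier--Sullivan \cite{VS} and the work of Vigué-Poirrier \cite{Vig}, who estimated the growth for special classes of spaces.
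The case of order $0$ in Theorem~\ref{thm:intro_main} amounts to Halperin's criterion \cite{Hal} for a finitely generated minimal algebra to have finite-dimensional cohomology.
Non-Noetherian cohomology in this setting, and the comparison of growth rates of modules that are finitely built from one another, are discussed by Greenlees--Hess--Shamir \cite{GHS}.

The common zeros of the $f_j$ are the maps of cochain algebras from $A$ to $H^*(\CC \mathrm P^\infty; \CC)$.
Theorem~\ref{thm:intro_main} can therefore be regarded as a counterpart of Quillen's dimension theorem for equivariant cohomology \cite{Qui} that holds without finite generation.
For the cochains on a graded Lie algebra, this zero set is the self-commuting cone studied by Duflo--Serganova \cite{DS}.
The term modality is borrowed from the theory of algebraic group actions, see \cite[§5.2]{PV}.

Our upper bound combines two known ideas.
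One is that differential operators in positive characteristic form an Azumaya algebra (see e.g.\ \cite{BMR}), and the other is the Hilbert--Kunz estimate for homology modulo Frobenius powers (see \cite{Mon, Sei}).
Reduction of modules over the Weyl algebra modulo large primes is likewise the basis of the theory of $p$-supports, see \cite{VdB}.
We prove the uniform estimate that we need.

\section{Preliminaries}

This section introduces the modality of a Sullivan algebra and shows that it is a homotopy invariant.
We then construct the strict models used for the lower bound and prove the estimate from commutative algebra used for the upper bound.

\subsection{Conventions and notation}

\begin{convention}
  Cochain algebras and Betti numbers are taken over $\QQ$, and varieties over $\CC$.
  The empty variety has dimension $-\infty$.
  For a cochain complex $M$ we write $b_n(M) = \dim H^n(M)$.
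\end{convention}

\begin{definition}
  A \emph{finitely generated Sullivan algebra} is a free graded commutative algebra $A = \Lambda V$ on homogeneous generators $v_1, \dots, v_m$ of positive degrees, equipped with a differential such that $d v_i \in \Lambda(v_1, \dots, v_{i-1})$ for all $i$.
  It is \emph{minimal} if $dV \subseteq \Lambda^{\ge 2} V$, and \emph{quadratic} if $dV \subseteq V \oplus \Lambda^2 V$.
\end{definition}

Every such algebra is isomorphic to the tensor product of a minimal one with finitely many algebras of the form $\Lambda(v, dv)$, and quasi-isomorphic minimal Sullivan algebras are isomorphic (see \cite[Theorems~14.9 and 14.11]{FHT}).
The minimal model of a nilpotent space with finite-dimensional rational homotopy is finitely generated.

\begin{notation} \label{not:coordinates}
  We denote the even generators by $x_1, \dots, x_q$ and the odd ones by $y_1, \dots, y_p$, both listed in the order in which they occur among the $v_i$.
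  For parity reasons there are unique $f_j, a_{ij} \in \QQ[x]$ such that
  \[ d y_j \in f_j + \QQ[x] \otimes \Lambda^{\ge 2}(y) \qquad \text{and} \qquad d x_i \in \sum_j a_{ij} y_j + \QQ[x] \otimes \Lambda^{\ge 3}(y). \]
  The polynomial $a_{ij}$ only involves $x_1, \dots, x_{i-1}$.
  If $A$ is minimal, then it has no constant term.
\end{notation}

\begin{notation} \label{not:weights}
  By induction on $i$, we choose a positive integer \emph{weight} for $v_i$ that exceeds the weights of all monomials occurring in $d v_i$, where weights add under multiplication.
  We write $F_w A$ for the span of the monomials of weight at most $w$.
  It is finite dimensional, and $d(F_w A) \subseteq F_{w-1} A$.
  The associated graded $\gr A$ is $\Lambda V$ with the zero differential.
\end{notation}

\subsection{The modality of a Sullivan algebra}

\begin{definition}
  For a finitely generated Sullivan algebra $A$, let $Z(A) \subseteq \CC^q$ be the set of common zeros of $f_1, \dots, f_p$.
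  For $z \in Z(A)$, let $k(z)$ be the rank of the matrix $a(z) = (a_{ij}(z))$.
  We set
  \[ Z_k(A) = \{ z \in Z(A) \mid k(z) = k \} \qquad \text{and} \qquad \md(A) = \max_k \bigl( \dim Z_k(A) - k \bigr). \]
\end{definition}

\begin{lemma} \label{lemma:invariance}
  The modality is non-negative and additive under tensor products.
  Quasi-isomorphic finitely generated Sullivan algebras have the same modality.
\end{lemma}

\begin{proof}
  We first describe $Z(A)$ and $k(z)$ without coordinates.
  The variety $Z(A)$ consists of the complex points of the quotient of $A$ by the ideal generated by $A^{\mathrm{odd}}$ and $d(A^{\mathrm{odd}})$.
  A point $z$ thus gives an algebra homomorphism $A \otimes \CC \to \CC$ that vanishes on coboundaries.
  Its kernel $\lie m$ is a $\ZZ/2$-graded ideal preserved by $d$.
  The even part of $\lie m / \lie m^2$ has basis $x_i - z_i$, the odd part has basis $y_j$, and the map induced by $d$ from the former to the latter has matrix $a(z)$.
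  Hence the modality is invariant under isomorphisms.

  We have $Z(A \otimes B) = Z(A) \times Z(B)$ and $k(z, z') = k(z) + k(z')$, which proves additivity.
  For $\Lambda(v, dv)$, the variety $Z$ is a point with $k = 0$ if $v$ is odd, and a line with $k = 1$ if $v$ is even.
  In both cases the modality is zero.
  Therefore $A$ has the same modality as its minimal model.
  Finally, if $A$ is minimal, then $0 \in Z_0(A)$, so that $\md(A) \ge 0$.
\end{proof}

\subsection{Quadratic models}

The bar--cobar resolution of a commutative cochain algebra is quadratic, but not finitely generated.
The following lemma shows that a finite part of it is enough.

\begin{lemma} \label{lemma:quadratic}
  For every finitely generated Sullivan algebra $A$ there is a quasi-isomorphism $Q \to A$ from a finitely generated quadratic Sullivan algebra.
\end{lemma}

\begin{proof}
  We recall the construction, see e.g.\ \cite[§§11.2--11.3 and 13.1]{LV}.
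  Let $B$ be the Harrison complex of the augmentation ideal of $A = \Lambda V$, i.e.\ its Lie coalgebra bar construction, suitably shifted.
  It is spanned by words $[m_1 | \dots | m_r]$, where $r \ge 1$ and the $m_i$ are non-constant monomials.
  Such a word has degree $\sum_i |m_i| - r + 1 \ge 1$.
  The algebra $\Lambda B$ has a differential $d_{\mathrm{int}} + d_{\mathrm{bar}} + d_{\mathrm{cobar}}$.
  Here $d_{\mathrm{int}} \colon B \to B$ is induced by the differential of $A$, the map $d_{\mathrm{bar}} \colon B \to B$ multiplies adjacent letters, and $d_{\mathrm{cobar}} \colon B \to \Lambda^2 B$ cuts a word in two.
  There is a map of cochain algebras $\epsilon \colon \Lambda B \to A$ that sends $[m]$ to $m$ and longer words to $0$.
  Since $A$ is free as a graded commutative algebra, the inclusion $V \to (B, d_{\mathrm{bar}})$ is a quasi-isomorphism.

  Give each word the sum of the weights of its letters, as in Notation~\ref{not:weights}.
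  Then $d_{\mathrm{int}}$ strictly lowers the weight, whereas $d_{\mathrm{bar}}$, $d_{\mathrm{cobar}}$, and $\epsilon$ preserve it.
  Let $w$ be the largest weight of a generator of $A$, and set $Q = \Lambda(B_{\le w})$.
  This is a finitely generated cochain subalgebra with quadratic differential.
  Ordering a basis of $B_{\le w}$ first by weight and then by length shows that it is a Sullivan algebra.

  The weight filtrations of $Q$ and $A$ are exhaustive and bounded below.
  To see that $\epsilon \colon Q \to A$ is a quasi-isomorphism, we may thus pass to the associated graded, that is, assume that $A$ has zero differential.
  Then $v \mapsto [v]$ defines a section $\sigma \colon A \to Q$ of $\epsilon$.
  Its linear part $V \to (B_{\le w}, d_{\mathrm{bar}})$ is a quasi-isomorphism.
  The filtrations by powers of the augmentation ideals are finite in each weight, and so $\sigma$ is a quasi-isomorphism as well.
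\end{proof}

\subsection{Homology modulo Frobenius powers}

By a \emph{differential module} we mean a module $G$ with a square-zero endomorphism, and we write $H(G)$ for its kernel modulo its image.
The point of the next lemma is that the constant does not depend on the prime.

\begin{lemma} \label{lemma:Frobenius}
  Let $S = \ZZ[1/N][t_1, \dots, t_s]$, and let $G$ be a finitely generated free differential $S$-module such that $H(G) \otimes \QQ$ has Krull dimension at most $D \ge 0$.
  Then there is a constant $C$ such that
  \[ \dim_{\FF_\ell} H \bigl( G \otimes_S \FF_\ell[t] / (t_1^\ell, \dots, t_s^\ell) \bigr) \le C \ell^D \]
  for all sufficiently large primes $\ell$.
\end{lemma}

\begin{proof}
  For an $\FF_\ell[t]$-module $M$, let $\kappa(M)$ be the total dimension of the Koszul homology of $M$ with respect to $t_1^\ell, \dots, t_s^\ell$.
  This function is subadditive in short exact sequences.

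  The module $H(G)$ has a finite filtration with quotients $S / \lie p$ for prime ideals $\lie p$.
  After enlarging $N$, all of these are torsion free as abelian groups.
  For $\ell \nmid N$ it follows that $H(G / \ell) = H(G) / \ell$, and that this module is filtered with quotients $S / (\lie p, \ell)$.
  Regard $G / \ell$ as a complex with the same term in every degree, and resolve $\FF_\ell[t] / (t_1^\ell, \dots, t_s^\ell)$ by the Koszul complex.
  The spectral sequence of the finite filtration by Koszul degree bounds the dimension in question by $\kappa(H(G) / \ell)$.
  It remains to prove $\kappa(S / (\lie p, \ell)) = O(\ell^D)$ for each $\lie p$.

  Choose a monic Gröbner basis of $\lie p \otimes \QQ$, and let $J$ be its initial ideal; then $\QQ[t] / J$ has dimension at most $D$.
  Buchberger's criterion involves finitely many polynomial identities.
  So, for large $\ell$, the basis reduces to a Gröbner basis of the image of $\lie p$ in $\FF_\ell[t]$ with the same leading monomials.
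  Consequently $\FF_\ell[t] / J$ is the associated graded of $S / (\lie p, \ell)$ for the filtration defined by suitable positive weights on the variables (see \cite[§15.8]{Eis}).
  The elements $t_i^\ell$ are homogeneous for these weights, and filtering the Koszul complex gives
  \[ \kappa \bigl( S / (\lie p, \ell) \bigr) \le \kappa \bigl( \FF_\ell[t] / J \bigr). \]
  As $J$ is a monomial ideal, $\FF_\ell[t] / J$ has a finite filtration, of length independent of $\ell$, whose quotients are of the form $\FF_\ell[t] / (t_i \mid i \notin T)$ with $|T| \le D$.
  On such a quotient $\kappa$ takes the value $2^{s - |T|} \ell^{|T|}$.
\end{proof}

\section{The growth of cohomology}

In this section we prove Theorem~\ref{thm:intro_main}.
The two bounds are independent of each other: the first is proven for quadratic algebras and the second for minimal ones.

\subsection{The lower bound}

Throughout this subsection, we extend scalars to $\CC$; this does not change the Betti numbers.
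We begin by showing that certain quotients of $A$ cannot have much more cohomology than $A$ itself.

\begin{lemma} \label{lemma:finite}
  Let $A$ be a finitely generated Sullivan algebra, and let $I \subseteq \CC[x]$ be a homogeneous ideal such that $d(I) \subseteq I A$.
  Then there are integers $e_1, \dots, e_r$ such that
  \[ b_n(A / IA) \le b_{n - e_1}(A) + \dots + b_{n - e_r}(A) \]
  for all $n$.
\end{lemma}

\begin{proof}
  Call a dg $A$-module $M$ \emph{admissible} if it has an increasing, exhaustive, bounded below filtration by graded subspaces such that
  \begin{enumerate}
    \item $F_v A \cdot F_w M \subseteq F_{v + w} M$ and $d(F_w M) \subseteq F_{w-1} M$, and
    \item $\gr M$ is finitely generated and of finite projective dimension over $\gr A$.
  \end{enumerate}
  The module $A / IA = \Lambda(y) \otimes \CC[x] / I$ is admissible for the quotient filtration.
  Indeed, its associated graded is $\Lambda(y) \otimes \gr(\CC[x] / I)$, which has finite projective dimension by Hilbert's syzygy theorem.
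  We prove the conclusion for every admissible $M$, by induction on the projective dimension of $\gr M$.

  If $\gr M$ is projective, then it is free, since $\gr A$ is connected for the weight grading.
  Lift a homogeneous basis to elements $m_i \in F_{w_i} M$.
  They form a basis of $M$, and $F_w M = \bigoplus_i F_{w - w_i} A \cdot m_i$.
  As $d m_i \in F_{w_i - 1} M$, this element is a linear combination of those $m_j$ with $w_j < w_i$.
  Ordering the basis by weight thus gives a finite filtration of $M$ by dg submodules whose quotients are shifts of $A$, and the claim follows.

  In general, choose homogeneous elements $m_i \in F_{w_i} M$ that lift a finite set of generators of $\gr M$.
  Let $P$ be the acyclic dg module that is free over $A$ on generators $u_i$ and $d u_i$, where $|u_i| = |m_i|$.
  Assigning them the weights $w_i$ and $w_i - 1$ makes $P$ admissible.
  The map $P \to M$ given by $u_i \mapsto m_i$ is surjective on associated gradeds, and hence on each stage of the filtration.
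  Its kernel $K$, with the induced filtration, therefore fits into an exact sequence
  \[ 0 \longrightarrow \gr K \longrightarrow \gr P \longrightarrow \gr M \longrightarrow 0. \]
  Since $\gr A$ is Noetherian, $K$ is admissible, and $\gr K$ has smaller projective dimension than $\gr M$.
  We conclude using $H^n(M) \cong H^{n+1}(K)$.
\end{proof}

Next we identify the modality of a quadratic algebra with that of a group action.

\begin{lemma} \label{lemma:action}
  Let $A$ be a finitely generated quadratic Sullivan algebra.
  Then the vector fields $\xi_j = \sum_i a_{ij} \, \partial / \partial x_i$ span the Lie algebra of a unipotent algebraic group $U$ of affine transformations of $\CC^q$.
  This group preserves $Z(A)$, and the orbit of $z \in Z(A)$ has dimension $k(z)$.
\end{lemma}

\begin{proof}
  Since $A$ is quadratic, the $a_{ij}$ are affine linear and
  \begin{equation} \label{eq:quadratic}
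    d g = \sum_j y_j \, \xi_j(g) \quad \text{for } g \in \CC[x], \qquad d y_j = f_j + \frac 1 2 \sum_{k, l} \gamma^j_{kl} \, y_k y_l
  \end{equation}
  for constants $\gamma^j_{kl} = - \gamma^j_{lk}$.
  The part of $d^2 g = 0$ that is quadratic in $y$ and the part of $d^2 y_j = 0$ that is linear in $y$ read
  \[ [\xi_l, \xi_k] = \sum_j \gamma^j_{kl} \, \xi_j \qquad \text{and} \qquad \xi_l(f_j) = - \sum_k \gamma^j_{kl} f_k. \]
  So the $\xi_j$ span a Lie algebra that preserves the ideal $(f_1, \dots, f_p)$.
  It acts by strictly triangular matrices on the span of $1, x_1, \dots, x_q$, and hence exponentiates to a unipotent group $U$ as claimed.
  The tangent space of the orbit through $z$ is spanned by the columns of $a(z)$.
\end{proof}

We will use two theorems of Rosenlicht, for which we refer to \cite[§§2.3 and 3.2]{PV}.
Let a unipotent group $U$ act on an irreducible affine variety $Y$, with orbits of maximal dimension $k$.
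Then the field $\CC(Y)^U$ has transcendence degree $\dim Y - k$, and it is the field of fractions of $\CC[Y]^U$.

\begin{proposition} \label{prop:lower}
  Let $A$ be a finitely generated quadratic Sullivan algebra of modality $c \ge 1$.
  Then there are $C, N > 0$ such that $b_n(A) + \dots + b_{n+N}(A) \ge C^{-1} n^{c-1}$ for all large $n$.
\end{proposition}

\begin{proof}
  Choose $k$ and an irreducible component of $Z_k(A)$ of dimension $k + c$, and let $Y \subseteq Z(A)$ be its closure.
  By Lemma~\ref{lemma:action}, the set $Z_k(A)$ is preserved by $U$.
  It is also preserved by the scaling $z_i \mapsto \lambda^{|x_i|} z_i$, because $f_j$ and $a_{ij}$ are homogeneous of degrees $|y_j| + 1$ and $|x_i| + 1 - |y_j|$.
  Both groups are connected, so they preserve $Y$.
  Thus the ideal $I$ of $Y$ is homogeneous, contains the $f_j$, and is stable under the $\xi_j$.
  By \eqref{eq:quadratic} we have $d(I) \subseteq IA$, so that $M = A / IA$ is a cochain algebra.

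  Again by \eqref{eq:quadratic}, every element of $\CC[Y]^U$ is a cocycle of $M$.
  The projection $M \to \CC[Y]$ that sends the $y_j$ to zero vanishes on coboundaries, as the $f_j$ lie in $I$.
  Hence $\CC[Y]^U$ injects into $H^*(M)$.

  The maximal dimension of an orbit in $Y$ is $k$, so the graded domain $\CC[Y]^U$ has transcendence degree $c$.
  It therefore contains $c$ algebraically independent homogeneous elements of positive degrees.
  Passing to powers, we can assume that they all have the same degree $e$.
  Together with Lemma~\ref{lemma:finite} this gives
  \[ \binom{m + c - 1}{c - 1} \le b_{em}(M) \le b_{em - e_1}(A) + \dots + b_{em - e_r}(A) \]
  for all $m \ge 0$.
  Set $N = e + \max_i e_i - \min_i e_i$.
  Given a large $n$, there is an $m$ such that all of the numbers $em - e_i$ lie between $n$ and $n + N$.
  Then $m = n / e + O(1)$, and the right-hand side is at most $r (b_n(A) + \dots + b_{n+N}(A))$.
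\end{proof}

\subsection{The upper bound}

Throughout this subsection, $A$ is a finitely generated minimal Sullivan algebra of modality $c \ge 1$.
We fix an even integer $N$ such that the differential has coefficients in $\ZZ[1/N]$.
We first introduce a differential module that will play the role of the symbol of $A$.

\begin{notation}
  Let $S = \ZZ[1/N][x_1, \dots, x_q, \eta_1, \dots, \eta_q]$, and set
  \[ \mu_j = \sum_i a_{ij} \eta_i, \qquad \varepsilon = \sum_i |x_i| \, x_i \eta_i, \qquad \delta = \sum_j \Bigl( \mu_j \, y_j + f_j \frac{\partial}{\partial y_j} \Bigr), \]
  where $\delta$ is an $S$-linear operator on $\Lambda(y) \otimes S$.
  We have $\delta^2 = \sum_j \mu_j f_j = 0$, because $\sum_j a_{ij} f_j$ is the part of $d^2 x_i$ that does not involve $y$.
  We denote by $G$ the module $(\Lambda(y) \otimes S)^{\oplus 2}$ with the differential $(u, v) \mapsto (\delta u + \varepsilon v, - \delta v)$.
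\end{notation}

\begin{lemma} \label{lemma:support}
  The module $H(G) \otimes \QQ$ has Krull dimension at most $q + c - 1$.
\end{lemma}

\begin{proof}
  Multiplication by $f_j$, $\mu_j$, and $\varepsilon$ is null-homotopic on $G$.
  The homotopies send $(u, v)$ to $(y_j u, - y_j v)$, to $(\partial u / \partial y_j, - \partial v / \partial y_j)$, and to $(0, u)$, respectively.
  It is thus enough to bound the dimension of the variety of pairs $(z, \eta) \in Z(A) \times \CC^q$ at which $\varepsilon$ and all $\mu_j$ vanish.

  Its fiber over $z = 0$ has dimension $q \le q + c - 1$.
  Now let $z \in Z_k(A)$ be non-zero, and let $z_i$ be its first non-zero coordinate.
  The equations $\mu_j(z, \eta) = 0$ define a linear subspace of dimension $q - k$.
  By minimality, $a_{ij}$ is a polynomial in $x_1, \dots, x_{i-1}$ without constant term, so $a_{ij}(z) = 0$ for all $j$.
  The subspace therefore contains the $i$-th standard basis vector, on which $\varepsilon(z, -)$ takes the value $|x_i| z_i \neq 0$.
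  So the fiber over $z$ has dimension $q - k - 1$.
  The union of these fibers has dimension at most $\dim Z_k(A) + q - k - 1 \le q + c - 1$.
\end{proof}

The following comparison is the main step of the argument.

\begin{lemma} \label{lemma:symbol}
  Let $n \ge 1$, and let $\ell > n$ be a prime not dividing $N$.
  Then
  \[ \ell^q \, b_n(A) \le \dim_{\FF_\ell} H(G \otimes_S \overline S), \]
  where $\overline S = \FF_\ell[x, \eta] / (x_1^\ell, \dots, x_q^\ell, \eta_1^\ell, \dots, \eta_q^\ell)$.
\end{lemma}

\begin{proof}
  In the reduction of $A$ modulo $\ell$, the elements $x_i^\ell$ are cocycles.
  Dividing by them gives a cochain algebra $\overline A = \Lambda(y) \otimes R$, where $R = \FF_\ell[x] / (x_1^\ell, \dots, x_q^\ell)$.
  Ranks of matrices can only drop modulo $\ell$, and the $x_i^\ell$ have degree at least $2 \ell > n + 1$.
  Hence $b_n(A) \le \dim H^n(\overline A)$.
  The partial derivatives $\partial_i = \partial / \partial x_i$ are well defined on $R$.
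  On $\overline A$ we have the two operators
  \[ d = \sum_i (d x_i) \, \partial_i + \sum_j (d y_j) \frac{\partial}{\partial y_j} \qquad \text{and} \qquad E = \sum_i |x_i| \, x_i \partial_i + \sum_j |y_j| \, y_j \frac{\partial}{\partial y_j}. \]
  The latter multiplies a homogeneous element by its degree, so that $E d = d (E + 1)$.

  To any vector space $W$ with operators satisfying $d^2 = 0$ and $E d = d (E + 1)$, we associate the cochain complex $K(W)$ given by $K(W)^m = W \oplus W$ for all $m \in \ZZ$, with differential
  \[ K(W)^m \longrightarrow K(W)^{m+1}, \qquad (u, v) \longmapsto \bigl( du + (E - m - 1) v, \, - dv \bigr). \]
  The complex $\overline A$ is a retract of $K(\overline A)$.
  In degree $m$, the inclusion is $u \mapsto (u, 0)$, and the retraction sends $(u, v)$ to the homogeneous component of $u$ of degree $m$.
  Now let
  \[ W = \Hom_{\FF_\ell}(R, \overline A) = \Lambda(y) \otimes \End_{\FF_\ell}(R), \]
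  with $d$ and $E$ acting by postcomposition.
  This is a direct sum of $\ell^q$ copies of $\overline A$, and so
  \begin{equation} \label{eq:copies}
    \ell^q \, b_n(A) \le \dim H^n \bigl( K(W) \bigr).
  \end{equation}

  The operators $x^\alpha \partial^\beta$ with $0 \le \alpha_i, \beta_i < \ell$ form a basis of $\End_{\FF_\ell}(R)$.
  Indeed, there are $\ell^{2q}$ of them, and a non-trivial linear combination does not annihilate $x^\beta$ if $\beta$ is minimal among the exponents of $\partial$ that occur in it.
  We have $x_i^\ell = \partial_i^\ell = 0$, and $\partial_i$ commutes with $x^\alpha$ up to an operator of order zero.
  Hence the associated graded of $\End_{\FF_\ell}(R)$ for the filtration by order is $\overline S$, with $\eta_i$ the class of $\partial_i$.

  We filter $W$ increasingly by assigning the \emph{level} $2 |\beta| - |J|$ to the basis element $y_J \otimes x^\alpha \partial^\beta$, where $y_J$ is a product of $|J|$ odd generators and $|\beta| = \sum_i \beta_i$.
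  Then $\gr W = \Lambda(y) \otimes \overline S$.
  The summands $a_{ij} y_j \partial_i$ and $f_j \, \partial / \partial y_j$ of $d$ raise the level by at most $1$.
  By Notation~\ref{not:coordinates}, all other summands of $d$ contain at least two more odd generators, and so they lower the level.
  Thus $d$ raises the level by at most $1$, with leading term $\delta$.
  Similarly, $E - m - 1$ raises the level by at most $2$, with leading term $\varepsilon$ for every $m$.

  Finally, let the $s$-th filtration stage of $K(W)^m$ consist of the pairs $(u, v)$ where $u$ has level at most $s + m$ and $v$ has level at most $s + m - 1$.
  This is a filtration by subcomplexes, and it is finite in each degree.
  The associated graded complex is $G \otimes_S \overline S$ in every degree, with the differential of $G$.
  Passing to the associated graded can only increase the dimension of cohomology, so the claim follows from \eqref{eq:copies}.
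\end{proof}

\begin{proposition} \label{prop:upper}
  Let $A$ be a finitely generated minimal Sullivan algebra of modality $c \ge 1$.
  Then $b_n(A) = O(n^{c-1})$.
\end{proposition}

\begin{proof}
  By Bertrand's postulate there is a prime $\ell$ with $n < \ell \le 2n$.
  For large $n$, Lemmas~\ref{lemma:Frobenius}, \ref{lemma:support}, and \ref{lemma:symbol} combine to give $\ell^q \, b_n(A) \le C \ell^{q + c - 1}$, with $C$ independent of $n$ and $\ell$.
  Hence $b_n(A) \le C (2n)^{c-1}$.
\end{proof}

\subsection{The growth theorem}

It remains to put the two bounds together.

\begin{theorem} \label{thm:main}
  Let $A$ be a finitely generated Sullivan algebra.
  Then the sequence $b_n(A)$ has order $\md(A)$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lemma:invariance}, the minimal model of $A$ and the quadratic model of Lemma~\ref{lemma:quadratic} have the same modality as $A$, and of course they have the same Betti numbers.
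  If $\md(A) \ge 1$, the claim thus follows from Propositions~\ref{prop:lower} and \ref{prop:upper}.
  If $\md(A) = 0$, consider $A \otimes \Lambda(u)$ with $u$ closed of degree $2$.
  It has modality $1$, so its Betti numbers $b_n(A) + b_{n-2}(A) + \cdots$ are bounded.
  Hence $H^*(A)$ is finite dimensional.
\end{proof}

\section{Applications}

We now compute the modality of the free loop space of an elliptic space and derive the consequences stated in the introduction.

\subsection{Free loop spaces of elliptic spaces}

\begin{notation}
  For a finite-dimensional complex Lie algebra $\lie g$, let $\Comm(\lie g) \subseteq \lie g \times \lie g$ be the variety of commuting pairs.
  Projecting to the first factor shows that
  \begin{equation} \label{eq:commuting}
    \dim \Comm(\lie g) - \dim \lie g = \max_k \bigl( \dim \{ a \in \lie g \mid \rk \ad(a) = k \} - k \bigr).
  \end{equation}
  For a rationally elliptic space $X$, we write $c(X)$ for this number when $\lie g$ is the even part of the graded Lie algebra $\pi_*(\Omega X) \otimes \CC$, or equivalently $\pi_{\mathrm{odd}}(X) \otimes \CC$ with the Whitehead product.
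\end{notation}

We need the following standard facts about the minimal model $(\Lambda V, d)$ of a rationally elliptic space $X$, for which we use Notation~\ref{not:coordinates}.
\begin{enumerate}
  \item
  The quadratic part of $d$ is dual, up to signs, to the bracket of $\pi_*(\Omega X) \otimes \QQ$, see \cite[§21]{FHT}.
  In particular, the coefficients $\gamma^j_{kl}$ of the monomials $y_k y_l$ in $d y_j$ are structure constants of $\lie g$.

  \item
  The polynomials $f_j$ have no common zero other than the origin, by Halperin \cite{Hal} (see also \cite[§32]{FHT}).
  In particular $p \ge q$, and so $p \ge 1$ unless $X$ is rationally contractible.

  \item
  Let $\overline V$ be a copy of $V$ with degrees lowered by one, and let $s$ be the derivation of $\Lambda V \otimes \Lambda \overline V$ with $s v = \bar v$ and $s \bar v = 0$.
  Then
  \[ \bigl( \Lambda V \otimes \Lambda \overline V, D \bigr), \qquad D v = dv, \quad D \bar v = - s(dv), \]
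  is a Sullivan model of $\Loop X$, by Vigué-Poirrier--Sullivan \cite{VS}.
  Adjoining a closed generator $u$ of degree $2$ and replacing $D$ by $D + us$ gives a Sullivan model of the Borel construction of $\Loop X$, by Vigué-Poirrier--Burghelea \cite{VB}.
\end{enumerate}

\begin{theorem} \label{thm:loop}
  Let $X$ be a rationally elliptic space that is not rationally contractible.
  Then the sequences $\dim H^n(\Loop X; \QQ)$ and $\dim H^n_{S^1}(\Loop X; \QQ)$ both have order $c(X)$.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:main}, we have to compute the modalities of the two models.
  The model $A$ of $\Loop X$ has even generators $x_i, \bar y_j$ and odd generators $y_j, \bar x_i$.
  The equations of $Z(A)$ are
  \[ f_j(x) = 0 \qquad \text{and} \qquad \sum_j a_{ij}(x) \, \bar y_j = 0. \]
  The first set of equations forces $x = 0$, and then the second holds by minimality.
  So $Z(A)$ is the affine space with coordinates $\bar y_j$, which we identify with $\lie g$.

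  To find the rank function, we set $x = 0$ in the differentials of the even generators and keep the terms that are linear in the odd generators.
  Nothing remains of $D x_i$, again by minimality.
  In $D \bar y_j = - s(d y_j)$, the summand $s(f_j) = \sum_i (\partial f_j / \partial x_i) \bar x_i$ vanishes at $x = 0$, since $f_j$ has no linear part.
  Every other monomial of $d y_j$ contains at least two odd generators.
  If it contains four or more of them, or if it contains some $x_i$, then each term of its image under $s$ either vanishes at $x = 0$ or has at least three odd factors.
  What is left of $D \bar y_j$ is therefore
  \[ - \sum_{k < l} \gamma^j_{kl} \, (\bar y_k y_l - y_k \bar y_l). \]
  Hence $k(a) = \rk \ad(a)$ for $a \in \lie g$, and \eqref{eq:commuting} gives $\md(A) = c(X)$.

  Now let $A'$ be the model of the Borel construction.
  The part of $Z(A')$ where $u = 0$ is $Z(A)$, with the same rank function.
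  Where $u \neq 0$, the equations $f_j(x) + u \bar y_j = 0$ determine the $\bar y_j$, so this part has dimension at most $q + 1$.
  The rank function is at least $q$ there, because of the summands $u \bar x_i$ in the differentials of the $x_i$.
  So this part contributes at most $1$ to the modality.
  On the other hand $c(X) \ge 1$, as $\lie g \neq 0$ and every element commutes with its multiples.
  Thus $\md(A') = c(X)$.
\end{proof}

\begin{corollary} \label{cor:values}
  In the situation of Theorem~\ref{thm:loop}, set $p = \dim \lie g$.
  Then $c(X) \le p$, with equality if and only if $\lie g$ is abelian.
  If $p \ge 2$, then $c(X) \ge 2$.
  For all integers $2 \le c \le p$, there is a rationally elliptic space with $\dim \lie g = p$ and $c(X) = c$.
\end{corollary}

\begin{proof}
  The first claim holds because $\Comm(\lie g)$ is a closed subset of $\lie g \times \lie g$, which is proper unless $\lie g$ is abelian.
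  The Lie algebra $\lie g$ is positively graded and hence nilpotent.
  If $p \ge 2$, then $[\lie g, \lie g]$ thus has codimension at least $2$.
  So all centralizers have dimension at least $2$, and $c(X) \ge 2$.

  For the examples, let $r \ge 2$ and let $\lie w_r$ be the Lie algebra with basis $e_1, \dots, e_r$ and bracket $[e_i, e_j] = (j - i) e_{i+j}$, where $e_m = 0$ for $m > r$.
  Placing $e_i$ in degree $2i$ makes its Chevalley--Eilenberg algebra a simply connected minimal Sullivan algebra on $r$ odd generators.
  This is the model of a rationally elliptic space $X_r$.
  The elements $a \in \lie w_r$ whose first non-zero coordinate is the $k$-th form a set of dimension $r - k + 1$.
  For such an $a$, the brackets $[a, e_j]$ with $j \le r - k$ and $j \neq k$ are linearly independent, so the centralizer of $a$ has dimension at most $k + 1$.
  It follows that $\dim \Comm(\lie w_r) \le r + 2$, and so $c(X_r) = 2$.
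  The invariant $c$ is additive under products and $c(S^3) = 1$.
  Hence $X_{p - c + 2} \times (S^3)^{c - 2}$ is as required.
\end{proof}

\subsection{Closed geodesics}

The passage from Betti numbers to closed geodesics follows Gromov \cite{Gro} and Ballmann--Ziller \cite{BZ}.
It rests on the following theorem of Gromov.
For a simply connected closed Riemannian manifold $M$, there is a constant $\beta > 0$ such that, for all $n \ge 1$, every homology class of $\Loop M$ of degree at most $n$ comes from the subspace of loops of energy at most $(\beta n)^2 / 2$.

\begin{corollary} \label{cor:geodesics}
  Let $M$ be a rationally elliptic closed manifold with $c = c(M) \ge 2$, equipped with a bumpy metric, and let $P(T)$ be the number of geometrically distinct closed geodesics of length at most $T$.
  Then $\liminf P(T) / T^{c-1} > 0$ and $\limsup P(T) / T^c > 0$.
\end{corollary}

\begin{proof}
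  The non-constant critical points of energy at most $T^2 / 2$ form $2 \sum_{m \ge 1} P(T / m)$ non-degenerate circles.
  Each of them contributes at most $2$ to the total Betti number of the sublevel set.
  By the Morse inequalities, Gromov's theorem, and Theorem~\ref{thm:loop}, there is an $\alpha > 0$ such that
  \begin{equation} \label{eq:Morse}
    \sum_{m \ge 1} P(T / m) \ge \alpha T^c
  \end{equation}
  for all large $T$.
  If $\lambda$ is the length of a shortest closed geodesic, then the sum has at most $T / \lambda$ non-zero terms.
  Hence $P(T) \ge \alpha \lambda T^{c-1}$.

  Next suppose that $P(T) \le \rho T^c$ for all $T \ge T_0$.
  Then the sum in \eqref{eq:Morse} is at most $\rho \zeta(c) T^c + P(T_0) T / \lambda$.
  As $c \ge 2$, this forces $\rho \ge \alpha / \zeta(c)$, which proves the second claim.
\end{proof}

\subsection{Mapping spaces, classifying spaces, and nilpotent Lie algebras}

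We end with two further instances of Theorem~\ref{thm:main}.

\begin{corollary} \label{cor:spaces}
  Let $X$ be a rationally elliptic space and $K$ a finite complex.
  Then the rational Betti numbers of each component of $\map(K, X)$ have an integral order, and so do those of the classifying space $B\mathrm{aut}_1(X)$ of the monoid of self-maps homotopic to the identity.
\end{corollary}

\begin{proof}
  The components of $\map(K, X)$ are nilpotent by \cite[Ch.~II, §2]{HMR}, and induction over the cells of $K$ shows that their rational homotopy is finite dimensional.
  Taking $K = X$, we see that the same holds for the simply connected space $B\mathrm{aut}_1(X)$.
  Now apply Theorem~\ref{thm:main} to the minimal models.
\end{proof}

\begin{corollary} \label{cor:Lie}
  Let $\lie u$ be a finite-dimensional nilpotent Lie algebra over $\QQ$ that acts nilpotently on a finite-dimensional vector space $V$, and set
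  \[ c = \max_k \bigl( \dim \{ v \in V \otimes \CC \mid \dim (\lie u \otimes \CC) v = k \} - k \bigr). \]
  Then $\sum_{m \le n} \dim H^*(\lie u; \Sym^m V^*)$ lies between two positive multiples of $n^c$ for all large $n$.
\end{corollary}

\begin{proof}
  Place $\lie u^*$ in degree $1$ and $V^*$ in degree $2$.
  By Engel's theorem, the Chevalley--Eilenberg complex $\Lambda \lie u^* \otimes \Sym V^*$ is then a finitely generated Sullivan algebra.
  All $f_j$ vanish and $k(v) = \dim (\lie u \otimes \CC) v$, so its modality is $c$.
  The cohomology with coefficients in $\Sym^m V^*$ lies in total degrees between $2m$ and $2m + \dim \lie u$, so the claim follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{BMR}

\bibitem[BMR]{BMR}
R.~Bezrukavnikov, I.~Mirković, and D.~Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. (2) \textbf{167} (2008), 945--991.

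\bibitem[BZ]{BZ}
W.~Ballmann and W.~Ziller, \emph{On the number of closed geodesics on a compact Riemannian manifold}, Duke Math. J. \textbf{49} (1982), 629--632.

\bibitem[DS]{DS}
M.~Duflo and V.~Serganova, \emph{On associated variety for Lie superalgebras}, preprint (2005), arXiv:math/0509198.

\bibitem[Eis]{Eis}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[Exp]{Exp}
\emph{Exponential growth in the homology of free loop spaces}, preprint (2026), arXiv:2612.37517.

\bibitem[FHT]{FHT}
Y.~Félix, S.~Halperin, and J.-C.~Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[GHS]{GHS}
J.~P.~C.~Greenlees, K.~Hess, and S.~Shamir, \emph{Complete intersections in rational homotopy theory}, J. Pure Appl. Algebra \textbf{217} (2013), 636--663.

\bibitem[GM]{GM}
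D.~Gromoll and W.~Meyer, \emph{Periodic geodesics on compact Riemannian manifolds}, J. Differential Geom. \textbf{3} (1969), 493--510.

\bibitem[Gro]{Gro}
M.~Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. \textbf{13} (1978), 303--310.

\bibitem[Hal]{Hal}
S.~Halperin, \emph{Finiteness in the minimal models of Sullivan}, Trans. Amer. Math. Soc. \textbf{230} (1977), 173--199.

\bibitem[HMR]{HMR}
P.~Hilton, G.~Mislin, and J.~Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland Mathematics Studies 15, North-Holland, 1975.

\bibitem[LV]{LV}
J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren der mathematischen Wissenschaften 346, Springer, 2012.

\bibitem[Mon]{Mon}
P.~Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.

\bibitem[PV]{PV}
V.~L.~Popov and E.~B.~Vinberg, \emph{Invariant theory}, in: Algebraic geometry IV, Encyclopaedia of Mathematical Sciences 55, Springer, 1994.

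\bibitem[Qui]{Qui}
D.~Quillen, \emph{The spectrum of an equivariant cohomology ring I}, Ann. of Math. (2) \textbf{94} (1971), 549--572.

\bibitem[Sei]{Sei}
G.~Seibert, \emph{Complexes with homology of finite length and Frobenius functors}, J. Algebra \textbf{125} (1989), 278--287.

\bibitem[VB]{VB}
M.~Vigué-Poirrier and D.~Burghelea, \emph{A model for cyclic homology and algebraic $K$-theory of $1$-connected topological spaces}, J. Differential Geom. \textbf{22} (1985), 243--253.

\bibitem[VdB]{VdB}
M.~Van den Bergh, \emph{On involutivity of $p$-support}, Int. Math. Res. Not. IMRN (2015), no.~15.

\bibitem[Vig]{Vig}
M.~Vigué-Poirrier, \emph{Homotopie rationnelle et croissance du nombre de géodésiques fermées}, Ann. Sci. École Norm. Sup. (4) \textbf{17} (1984), 413--431.

\bibitem[VS]{VS}
M.~Vigué-Poirrier and D.~Sullivan, \emph{The homology theory of the closed geodesic problem}, J. Differential Geom. \textbf{11} (1976), 633--644.

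\end{thebibliography}

\end{document}
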